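\documentclass[aps,preprint,a4paper]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Unitarity and the total number of quanta in the formation of the Hayward black hole from a null shell}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We count the quanta of a massless scalar field radiated by a null shell that collapses to the Hayward geometry of mass $M$. The calculation is four dimensional, includes all partial waves and backscattering, and uses no near-horizon approximation. The total number of quanta is shown to be finite if and only if $M$ does not exceed the critical mass $M^*$. For $M<M^*$, the collapse has a unitary $S$ matrix on Fock space. As $M\to M^*$, the number diverges as $(8\pi^2)^{-1}\ln^2(1-M/M^*)$, although all nonspherical waves together contain fewer than $0.017$ quanta. At $M=M^*$, the extremal black hole emits a finite, nonzero number of quanta with a finite entropy, so the infinite soft emission of two-dimensional models is absent. For $M>M^*$, the radiation up to any finite retarded time is still reproduced by a unitary $S$ matrix.
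\end{abstract}

\maketitle

\section{introduction}
\label{sec:introduction}

Regular black holes allow one to study gravitational collapse with a nonsingular final geometry \cite{Bardeen,Hayward}. A simple example is the Hayward metric \cite{Hayward}, which has a de Sitter core of curvature radius $\ell$ and a critical mass $M^*=3\sqrt3\,\ell/4$. It has no horizon for $M<M^*$, a degenerate horizon for $M=M^*$, and two horizons for $M>M^*$.

Meanwhile, the quantum radiation from a collapsing shell has often been studied in the functional Schr\"odinger picture \cite{VSK,KV,SS}, which Um and Kim \cite{UK} applied to the Hayward metric. They worked in the incipient limit, where the shell is close to its horizon and the field reduces to uncoupled oscillators. They found that each oscillator evolves unitarily, and that the occupation number gives the Hawking temperature at low frequency and vanishes in the extremal limit. They treated $M<M^*$ for a small shell only, and left open what happens beyond the incipient limit. Note that the unitarity of each oscillator does not imply that of the field. By Shale's theorem \cite{Shale}, a bounded invertible Bogoliubov transformation is unitarily implemented on Fock space if and only if the total number $N$ of created quanta is finite. This is known to hold for curvature of compact support \cite{Wald,Dimock}; see Ref.~\cite{Molodyk} for recent work on massive fields. A collapsing shell, however, has a long-range field, a distributional curvature, and possibly a horizon.

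Much is known beyond the incipient limit. For a nondegenerate horizon, the late-time radiation is thermal \cite{Hawking,FH,Bachelot,Drouot,GMS}. For a null shell in four-dimensional Schwarzschild spacetime, the modes \cite{Anderson}, the flux just outside the shell \cite{OZ}, and the relaxation of the spherical wave \cite{GZAF} have been computed. For an extremal black hole, the emission into a given wave packet dies out at late times \cite{Gao,Alford}, but this does not control the sum over low frequencies and partial waves. Indeed, two-dimensional models of extremal collapse give infinitely many soft quanta and a divergent entanglement entropy \cite{LRS,Good}. Regular and horizonless end states have likewise been studied without backscattering \cite{FZ,HCM,CDLV}. It is therefore natural to ask for which masses $N$ is finite in the full four-dimensional theory, a question which to our knowledge has not been answered.

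In this paper, we will answer it for a null shell. In Sec.~\ref{sec:classical}, the propagation of the field through the shell will be reduced to an exact operator equation. In Sec.~\ref{sec:quantum}, this equation will give an explicit bound on the nonspherical waves, uniform in $M\le M^*$. We will then show that the $S$ matrix is unitary for $M<M^*$, that the number of quanta and the entropy are finite for $M=M^*$, and that a unitary description holds up to any finite retarded time for $M>M^*$. In Sec.~\ref{sec:occupation}, we will derive the law $N\sim(8\pi^2)^{-1}\ln^2(1-M/M^*)$ below the critical mass, and recover the Hawking spectrum, which makes $N$ infinite, above it. Sec.~\ref{sec:conclusion} contains a summary and the limitations of the analysis. We set $G=c=\hbar=1$.

\section{classical theory for a collapsing null shell}
\label{sec:classical}

The shell falls along $v=0$ with a flat interior, so that
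\begin{equation}
ds^2=-F\,dv^2+2\,dv\,dr+r^2d\Omega^2,\qquad
F=\begin{cases}1&(v<0),\\ f(r)=1-\dfrac{2Mr^2}{r^3+2\ell^2M}&(v>0),\end{cases}
\end{equation}
with $M,\ell>0$. Its surface density is $(1-f)/(8\pi r)$ \cite{BI}. The minimum of $f$ lies at $r=(4M\ell^2)^{1/3}$, which we take as the unit of length. Then
\begin{equation}
\label{eq:f}
f=\epsilon+(1-\epsilon)f_*,\qquad f_*=\frac{(r-1)^2(2r+1)}{2r^3+1},\qquad \epsilon=1-\Big(\frac{M}{M^*}\Big)^{2/3}.
\end{equation}
This shell is the zero-tension limit of the domain wall of Ref.~\cite{UK}. For tension $\sigma$, the Israel relation gives the Lorentz factor of the wall as $[1-f(R)]/(8\pi\sigma R)+2\pi\sigma R$, which diverges as $\sigma\to0$ at fixed $M$ and $R$. For $\sigma>0$ this expression tends to zero with $R$, so the center is reached only in the null limit.

The component of a minimally coupled massless field along a spherical harmonic $Y_{jm}$ is continuous across the shell and obeys
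\begin{equation}
\label{eq:wave}
2r\,\partial_v\partial_r(r\Phi)+\partial_r(Fr^2\partial_r\Phi)-j(j+1)\Phi=0 .
\end{equation}
Let $a(v)$ be the limit of $r\Phi$ at past null infinity $\mathcal I^-$, and put $b=\sqrt2\,a'$. We label solutions by $b\in L^2(\mathbb R)$ and write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for $L^2$ products and norms. In the flat region,
\begin{equation}
\label{eq:flat}
\Phi(v,r)=\frac1{\sqrt2}\int_{-1}^1dz\,P_j(z)\,b(v-r+rz),
\end{equation}
and we denote its value on the shell by $\varphi(r)=\Phi(0,r)$.

We will use the unitary Mellin transform $\hat\varphi(\lambda)=(2\pi)^{-1/2}\int_0^\infty dr\,r^{-1/2-i\lambda}\varphi(r)$. Let $\hat b_>$ and $\hat b_<$ be the transforms of $b(v)$ and $b(-v)$ on $v>0$. In terms of Pochhammer symbols, $\int_{-1}^1dz\,(1-z)^sP_j(z)=2^{s+1}(-s)_j/(s+1)_{j+1}$, so Eq.~\eqref{eq:flat} gives
\begin{equation}
\label{eq:mellin}
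\hat\varphi=2^{i\lambda}\frac{(\frac12-i\lambda)_j}{(\frac12+i\lambda)_{j+1}}\,\hat b_<,\qquad
|\hat\varphi|^2=\frac{|\hat b_<|^2}{\lambda^2+\nu^2},\qquad \nu=j+\frac12 .
\end{equation}
Thus $b$ is equivalent to the data on the surface $\Sigma$ which consists of the shell and the part $v>0$ of $\mathcal I^-$. Modes were also matched on this surface in Ref.~\cite{Anderson}.

The flux through $\Sigma$ of the Killing energy of the region $v>0$ is proportional to
\begin{equation}
\label{eq:E}
E(b)=\int_0^\infty dv\,|b|^2+\int_0^\infty dr\left[fr^2|\varphi'|^2+j(j+1)|\varphi|^2\right].
\end{equation}
Since the transform of $r\varphi'$ is $(i\lambda-\frac12)\hat\varphi$, Eq.~\eqref{eq:mellin} shows that $E(b)=\|b\|^2$ when $f=1$. Hence the sesquilinear form of $E$ is
\begin{equation}
\label{eq:K}
E(b_1,b_2)=\langle b_1,(1-K)b_2\rangle,\qquad
\langle b_1,Kb_2\rangle=\int_0^\infty dr\,(1-f)\,r^2\bar\varphi_1'\varphi_2',
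\end{equation}
where $0\le K\le1$ whenever $0\le f\le1$.

Next, an outgoing packet is defined for $v>0$ by a profile $p\in C_c^\infty(0,\infty)$ as
\begin{equation}
\label{eq:packet}
r\Phi_p=\int_0^\infty\frac{d\omega}{\sqrt{4\pi\omega}}\,p(\omega)\,e^{-i\omega(v-x)}\psi_\omega(x),\qquad
\left[-\partial_x^2+f\,\frac{j(j+1)+rf'}{r^2}\right]\psi_\omega=\omega^2\psi_\omega,
\end{equation}
where $dx=dr/f$ and $\psi_\omega\to e^{i\omega x}+\mathcal R_\omega e^{-i\omega x}$ as $x\to\infty$. Without a horizon, $\psi_\omega/r$ is regular at the center. With an outer horizon at $r=R_H$, we take $\psi_\omega\to\mathcal T_\omega e^{i\omega x}$ as $x\to-\infty$. The packet then vanishes on the future horizon, and we set $\Phi_p=0$ behind it. We write $b_p$ and $\varphi_p$ for its data, and $\Omega$ for multiplication by $\omega$.

We will need the standard expansions of the radial solutions at the singular points of their equation \cite{Olver}. For $\omega$ in the support of $p$, the amplitudes multiplying $e^{\pm i\omega x}$ are bounded together with their derivatives in $\omega$ and $x$. At infinity they are $1+O(r^{-1})$, with radial derivative $O(r^{-2})$. Integration by parts in $\omega$ then shows that $a(v)$ decreases rapidly as $v\to\infty$, and that $r\varphi_p=a(0)+O(r^{-1})$ and $(r\varphi_p)'=O(r^{-2})$. Near a horizon, $\varphi_p$ and its $x$ derivatives decrease faster than any power of $|x|$. At a degenerate horizon $r-R_H\sim1/|x|$, so $\varphi_p$ is smooth across it. Consequently, for $M\le M^*$, $b_p$ belongs to $L^2$ and depends continuously on the test function $p$.

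From now on we assume $M\le M^*$ unless stated otherwise. No flux crosses the horizon, so the conservation of the Killing energy between $\Sigma$ and future null infinity $\mathcal I^+$ gives
\begin{equation}
\label{eq:conservation}
E(b_p)=\|\Omega^{1/2}p\|^2 .
\end{equation}

We now express the time translation of the exterior region in terms of $b$. Take a flat solution with $a_1\in C_c^\infty(\mathbb R)$. The conservation of the Klein-Gordon current in $v<0$ gives
\begin{equation}
\label{eq:KG}
\int_{-\infty}^0dv\,\bar a_1b=\sqrt2\int_0^\infty dr\,r\varphi\,(r\bar\varphi_1)' .
\end{equation}
This holds first for $a\in C_c^\infty(\mathbb R)$, and then for every $b\in L^2$ by continuity, since $r(r\varphi_1)'\in L^2$. We apply it to the data $\dot b$ and $\dot\varphi$ of the packet $\partial_v\Phi_p=\Phi_{-i\Omega p}$, for which $\dot b=\partial_vb_p$ on $v>0$. Integrating by parts, we obtain
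\begin{equation}
\int_{-\infty}^\infty dv\,\bar a_1\dot b
=-\int_0^\infty dv\,\bar a_1'b_p-\sqrt2\int_0^\infty dr\,r\bar\varphi_1(r\dot\varphi)'
=-\frac1{\sqrt2}E(b_1,b_p).
\end{equation}
The boundary terms at $v=0$ and $r=\infty$ cancel because $\sqrt2\,r\dot\varphi\to b_p(0^+)$, and the last step uses Eq.~\eqref{eq:wave}. By Eq.~\eqref{eq:K}, this means that $\dot b=\partial_v[(1-K)b_p]$ on the whole line. In terms of the incoming frequency $k=i\partial_v$, we finally get
\begin{equation}
\label{eq:exact}
b_{\Omega p}=k\,(1-K)\,b_p .
\end{equation}
Every profile is of the form $\Omega p$, so it also follows that $k^{-1}b_p\in L^2$ for every packet.

\section{quantum radiation and unitarity}
\label{sec:quantum}

Let $\Pi_\pm$ project $L^2(\mathbb R)$ onto the subspaces $\mathcal H_\pm$ where $\pm k>0$. The Klein-Gordon norm of an incoming wave is $\langle b,k^{-1}b\rangle$. In the state with no incoming quanta, the mean occupation number of a normalized packet is therefore $\|\beta_jp\|^2$, and
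\begin{equation}
\label{eq:beta}
\beta_jp=|k|^{-1/2}\Pi_-b_p,\qquad N=\sum_{j=0}^\infty(2j+1)N_j,\qquad N_j=\|\beta_j\|_2^2 .
\end{equation}
Here $\|Z\|_q=[\operatorname{Tr}(Z^\dagger Z)^{q/2}]^{1/q}$ is the Schatten norm, with $1\le q<\infty$.

Define $B=\Pi_-(1-K)\Pi_-\ge0$ on $\mathcal H_-$. Let $\mathcal D\subset\mathcal H_-$ be the domain of $|k|^{1/2}$, and write $\tilde y=|k|^{1/2}y$ for $y\in\mathcal D$, so that $\|B^{1/2}\tilde y\|^2=E(\tilde y)$. The negative-frequency part of Eq.~\eqref{eq:exact} is
\begin{equation}
\label{eq:sylvester}
\langle y,\beta_j\Omega p\rangle+\langle\tilde y,B|k|^{1/2}\beta_jp\rangle=\langle\tilde y,K\Pi_+b_p\rangle .
\end{equation}
Both $\Omega$ and $B$ are nonnegative, which will allow us to bound $\beta_j$ without knowing the modes.

For this purpose, consider a linear map $Z$ from profiles to $\mathcal D$, continuous in the norm $\|y\|+\|\tilde y\|$. Suppose that for some bounded operator $Y$ and all $y$ and $p$,
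\begin{equation}
\label{eq:general}
\langle y,Z\Omega p\rangle+\langle\tilde y,B|k|^{1/2}Zp\rangle=\langle B^{1/2}\tilde y,Y\Omega^{1/2}p\rangle .
\end{equation}
For $\eta>0$, let $h$ be the self-adjoint operator of the closed form $\|h^{1/2}y\|^2=\langle\tilde y,(B+\eta)\tilde y\rangle$ on $\mathcal D$. Then $\sqrt\eta\,\|\tilde y\|\le\|h^{1/2}y\|$, and $B^{1/2}\tilde y=Uh^{1/2}y$ with $\|U\|\le1$. For $y_\tau=e^{-\tau h}y$ and $p_\tau=e^{-\tau\Omega}p$, the spectral theorem gives
\begin{equation}
\label{eq:half}
\int_0^\infty d\tau\,\|h^{1/2}y_\tau\|^2\le\frac12\|y\|^2,\qquad
\int_0^\infty d\tau\,\|\Omega^{1/2}p_\tau\|^2=\frac12\|p\|^2 .
\end{equation}
We add $\eta\langle\tilde y,|k|^{1/2}Zp\rangle$ to both sides of Eq.~\eqref{eq:general} and insert $y_\tau$ and $p_\tau$. The left side becomes $-\partial_\tau\langle y_\tau,Zp_\tau\rangle$. Since $p_\tau$ and all its derivatives decay exponentially in $\tau$, integration yields
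\begin{equation}
\langle y,Zp\rangle=\langle y,Z_\eta p\rangle+O(\sqrt\eta),\qquad
Z_\eta=\int_0^\infty d\tau\,h^{1/2}e^{-\tau h}\,U^\dagger Y\,\Omega^{1/2}e^{-\tau\Omega}.
\end{equation}
By the Cauchy-Schwarz inequality and Eq.~\eqref{eq:half}, $\|Z_\eta\|\le\|Y\|/2$ in the operator norm. The same two facts give $\|Z_\eta\|_1\le\|Y\|_1/2$ for $Y$ of rank one, and hence for every $Y$ of trace class. Schatten norms interpolate between these cases and are lower semicontinuous under weak limits \cite{Simon}. Letting $\eta\to0$, we obtain
\begin{equation}
\label{eq:lemma}
\|Z\|_q\le\frac12\|Y\|_q .
\end{equation}
This is a form of the operator arithmetic-geometric mean inequality \cite{BD}. A related criterion for quadratic Hamiltonians was proved in Ref.~\cite{NNS}, assuming that the pairing term is strictly dominated by the diagonal term. We do not make that assumption, so we can include $M=M^*$.

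To bring Eq.~\eqref{eq:sylvester} to the form \eqref{eq:general}, let $W$ multiply $\hat b_>$ and $\hat b_<$ by $(\lambda^2+\nu^2)^{1/2}$. By Eq.~\eqref{eq:mellin},
\begin{equation}
\label{eq:weak}
\|\varphi\|^2\le\|W^{-1}b\|^2\le\|\varphi\|^2+\nu^{-2}\int_0^\infty dv\,|b|^2 .
\end{equation}
The space $\mathcal H_\pm$ is spanned by the functions $(v\mp i0)^{-1/2+i\lambda}$, so it is characterized by $\hat b_<=\pm ie^{\pm\pi\lambda}\hat b_>$. Thus $W$ commutes with $\Pi_\pm$, and on $\mathcal H_\pm$ a fraction $(1+e^{\mp2\pi\lambda})^{-1}$ of the squared norm at each $\lambda$ lies in $v<0$. This reflects the known thermal character of the vacuum under dilations of a light cone \cite{HL}. From Eqs.~\eqref{eq:mellin} and \eqref{eq:K}, the operator $\mathcal G=W\Pi_-K\Pi_+W$ has, up to separate phases in $\lambda$ and $\lambda'$, the kernel
\begin{equation}
\label{eq:kernel}
\mathcal G(\lambda,\lambda')=\frac{m(\lambda)\,w(\lambda-\lambda')\,m(-\lambda')}{2\pi},\quad
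m(\lambda)=\sqrt{\frac{\lambda^2+\frac14}{1+e^{2\pi\lambda}}},\quad
w(s)=\int_0^\infty\frac{dr}{r}\,r^{-is}(1-f).
\end{equation}
Note that this kernel does not depend on $j$.

Since $1-f$ is a Schwartz function of $\ln r$, so is $w(s)$ of $s$. The factors $m$ decay exponentially for $\lambda\to\infty$ and $\lambda'\to-\infty$ and grow only linearly otherwise, while $|\lambda-\lambda'|=|\lambda|+|\lambda'|$ in the remaining quadrant $\lambda<0<\lambda'$. The same estimates hold for derivatives. Hence the kernel is a Schwartz function and $\mathcal G$ is of trace class.

Its Hilbert-Schmidt norm can be calculated. Using $m(\lambda)^2=e^{-\pi\lambda}|\Gamma(\frac32+i\lambda)|^2/(2\pi)$ and Barnes' first lemma, we find
\begin{equation}
\int_{-\infty}^\infty d\lambda\,m(\lambda)^2m(s-\lambda)^2=\frac{e^{-\pi s}|\Gamma(3+is)|^2}{60\pi}=\frac{s(s^2+1)(s^2+4)}{30\,(e^{2\pi s}-1)} .
\end{equation}
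For the Hayward metric, $|w(s)|=(2M/\ell)^{2/3}(\pi/3)/|\sin[\pi(2-is)/3]|$, so that
\begin{equation}
\label{eq:Gnorm}
\|\mathcal G\|_2^2=\frac1{1080}\Big(\frac{2M}{\ell}\Big)^{4/3}\int_0^\infty ds\,\frac{s(s^2+1)(s^2+4)\coth\pi s}{\frac34+\sinh^2(\pi s/3)} .
\end{equation}
The integral is smaller than $4\int_0^\infty ds\,(s+1/\pi)(s^2+1)(s^2+4)e^{-2\pi s/3}<20.2$, and $(2M^*/\ell)^{4/3}<3.58$.

Suppose now that
\begin{equation}
\label{eq:coercive}
\|W^{-1}b\|^2\le c_1^2E(b)\quad(b\in\mathcal H_-),\qquad \|W^{-1}b_p\|^2\le c_2^2E(b_p)\quad(\text{all }p).
\end{equation}
The right side of Eq.~\eqref{eq:sylvester} equals $\langle W^{-1}\tilde y,\mathcal GW^{-1}b_p\rangle$. By Eqs.~\eqref{eq:conservation} and \eqref{eq:coercive}, it has the form \eqref{eq:general}, where $Y$ is $\mathcal G$ multiplied on its two sides by operators of norms at most $c_1$ and $c_2$. Therefore,
\begin{equation}
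\label{eq:master}
\|\beta_j\|_q\le\frac12c_1c_2\|\mathcal G\|_q .
\end{equation}
For $j\ge1$, Eqs.~\eqref{eq:E} and \eqref{eq:weak} give $c_1^2=c_2^2=1/[j(j+1)]$ from $f\ge0$ alone. Since $\sum_{j\ge1}(2j+1)/[j(j+1)]^2=1$, we conclude that for every $M\le M^*$,
\begin{equation}
\label{eq:higher}
\|\beta_j\|_q\le\frac{\|\mathcal G\|_q}{2j(j+1)}\quad(j\ge1),\qquad
N-N_0\le\frac14\|\mathcal G\|_2^2<0.017\Big(\frac M{M^*}\Big)^{4/3}.
\end{equation}
The spherical wave depends on whether a horizon forms, and we treat the cases separately.

\subsection{No horizon ($M<M^*$)}
\label{sec:none}

Here $E(b)\ge\epsilon\|b\|^2$ and $\|W^{-1}\|\le2$. Thus Eq.~\eqref{eq:coercive} holds for $j=0$ with $c_1=c_2=2/\sqrt\epsilon$, and $N$ is finite. The Bogoliubov transformation is then bounded, because the conservation of the Klein-Gordon norm gives $\||k|^{-1/2}\Pi_+b_p\|^2=\|p\|^2+\|\beta_jp\|^2$. A bounded symplectic map has a bounded left inverse, so it remains to check that its range is dense.

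The radial operator in Eq.~\eqref{eq:packet} has no eigenvalues. By its eigenfunction expansion, the packets and their conjugates span a dense set of finite-energy solutions of the static spacetime. These solutions have dense data on $\Sigma$. Indeed, an incoming wave supported in $v>0$ has $\varphi=0$. On the other hand, any $\varphi\in C_c^\infty(0,\infty)$ with $b=0$ on $v>0$ is obtained by prescribing $\varphi$ on the cone out to a radius beyond its support, and zero Cauchy data on the static slice outside that radius. This characteristic problem has a finite-energy solution \cite{Hormander}.

Thus the $b_p$ and their conjugates span a dense subspace of $L^2$. By Eqs.~\eqref{eq:conservation} and \eqref{eq:exact}, this subspace is a core for $k(1-K)$, which is self-adjoint in the product $E$. Given $b\in L^2$ with $k^{-1}b\in L^2$, we approximate $(1-K)^{-1}k^{-1}b$ from this core and apply $k(1-K)$. This approximates $b$ and $k^{-1}b$ simultaneously. Since $\||k|^{-1/2}b\|^2\le\|b\|\,\|k^{-1}b\|$, the range is dense in the one-particle norm.

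Shale's theorem now applies. Therefore, for every $M<M^*$, the incoming and outgoing fields are related by a unitary $S$ matrix on the Fock space of the full four-dimensional field.

\subsection{Degenerate horizon ($M=M^*$)}
\label{sec:extremal}

We will derive estimates for $j=0$ which are uniform in $0\le\epsilon<1$. From here on, $C$ denotes constants independent of $\epsilon$. By Eq.~\eqref{eq:f}, $f\ge f_*$. Hence $fr^2$ is at least $r^2/4$ on $(0,\frac12)$, at least $(1-r)^2/4$ on $(\frac12,1)$, and at least $(r-1)^2$ on $(1,\infty)$.

Hardy's inequality states that $\int|\chi|^2dr\le4\int(r-r_e)^2|\chi'|^2dr$, where $r_e$ is one end of the interval and $\chi\in L^2$ vanishes at the other. Let $c=\varphi(\frac12)$, and let $\theta$ be the characteristic function of $(0,1)$. Applying the inequality to $\varphi-c$ on the first two intervals and to $\varphi$ on the third, and using Eq.~\eqref{eq:weak}, we get
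\begin{equation}
\label{eq:hardy}
\|\varphi-c\,\theta\|^2\le16\int_0^\infty dr\,fr^2|\varphi'|^2,\qquad \|W^{-1}b\|\le4E(b)^{1/2}+|c| .
\end{equation}
Thus the only obstruction to Eq.~\eqref{eq:coercive} is a field which is constant in the core.

For $b\in\mathcal H_-$, this constant is controlled by analyticity. Such a function belongs to the Hardy space of the upper half plane, so $\int dv\,b/(v+i)=0$. For $j=0$, Eq.~\eqref{eq:flat} reads $(r\varphi)'=\sqrt2\,b(-2r)$, and this condition becomes
\begin{equation}
\int_0^\infty\frac{b\,dv}{v+i}=2\sqrt2\int_0^\infty\frac{r(\varphi-c\,\theta)\,dr}{(2r-i)^2}+2\sqrt2\,c\int_0^1\frac{r\,dr}{(2r-i)^2}.
\end{equation}
The first two integrals are bounded by $CE(b)^{1/2}$. The last one is nonzero because its integrand has a positive imaginary part. Hence $|c|\le CE(b)^{1/2}$, and
\begin{equation}
\label{eq:c1}
\|W^{-1}b\|\le CE(b)^{1/2}\qquad(b\in\mathcal H_-,\ 0\le\epsilon<1).
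\end{equation}
At $M=M^*$, an outgoing packet vanishes for $r<R_H=1$. It therefore has $c=0$, and Eq.~\eqref{eq:hardy} gives $c_2=4$. By Eq.~\eqref{eq:master}, $\beta_0$ is of trace class, so $N$ is finite.

Moreover, no packet is empty. If $\beta_jp=0$, then $b_p\in\mathcal H_+$, and Eq.~\eqref{eq:flat} extends $\varphi_p$ to a function in the Hardy space of the upper half $r$ plane. A Hardy function which vanishes on an interval is zero, so $\varphi_p=0$. Then $b_p$ vanishes for $v<0$, and hence everywhere for the same reason. By Eq.~\eqref{eq:conservation}, $p=0$.

The state on $\mathcal I^+$ is Gaussian with a finite mean number of quanta, so it is given by a density matrix $\rho$ on the outgoing Fock space (Theorem 5.2.14 of Ref.~\cite{BR}). Let $n_i$ be the eigenvalues of $\beta_j^\dagger\beta_j$ for all $j$ and $m$. The entropy is subadditive, and a mode with mean occupation $n$ has entropy at most $(1+n)\ln(1+n)-n\ln n\le Cn^{3/4}$. Using Eq.~\eqref{eq:higher} with $q=3/2$, we obtain for $M=M^*$
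\begin{equation}
\label{eq:extremal}
0<N<\infty,\qquad
-\operatorname{Tr}\rho\ln\rho\le C\sum_in_i^{3/4}=C\sum_j(2j+1)\|\beta_j\|_{3/2}^{3/2}<\infty .
\end{equation}

The result \eqref{eq:extremal} also holds for a null shell forming the extremal Reissner-Nordstr\"om black hole, where $f=(1-1/r)^2$. Since the packets vanish for $r<1$, we may replace $f$ there by a smooth continuation with $(1-r)^2/C\le f\le1$ and $f=1$ near the center. The derivation then changes only in its constants. For this black hole, the two-dimensional model gives infinitely many quanta and a divergent entropy \cite{LRS,Good}. The difference comes from the exterior part of Eq.~\eqref{eq:hardy}. In two dimensions, a field which is constant outside the horizon costs no energy, whereas in four dimensions it must fall off at infinity.

\subsection{Nondegenerate horizon ($M>M^*$)}
\label{sec:nonextremal}

Let $u=v-2x$ be the retarded time. Given any $u_1$, the outgoing ray $u=u_1$ leaves the shell at a radius $r_1>R_H$. Choose a smooth function $\tilde f$ with $0<\tilde f\le1$ which equals $f$ for $r\ge r_1$ and equals $1$ near the center. The derivation of Eq.~\eqref{eq:master} and Sec.~\ref{sec:none} apply to $\tilde f$ with $\epsilon$ replaced by $\min\tilde f$, since $1-\tilde f$ is still a Schwartz function of $\ln r$. The collapse to $\tilde f$ therefore has a unitary $S$ matrix and a finite $N$.

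The causal past of the part $u<u_1$ of $\mathcal I^+$ meets the region $v>0$ only at $r>r_1$, so it is the same in both spacetimes. Thus all correlation functions of the radiation received from the black hole before $u_1$ are exactly those of a pure Fock state produced by this $S$ matrix. This is the counterpart, for the whole field and without the incipient limit, of the unitarity found in Ref.~\cite{UK} for a shell stopped outside its horizon. The $S$ matrix depends on $u_1$, and we will see below that $N$ is infinite when all times are included.

\section{critical occupation number and Hawking temperature}
\label{sec:occupation}

We first let $M$ approach $M^*$ from below. By Eq.~\eqref{eq:higher}, it suffices to consider $j=0$. We assume $\sqrt\epsilon<1/4$ and define
\begin{equation}
L=\ln(1/\sqrt\epsilon),\qquad \delta(\omega)=\max(\omega,\sqrt\epsilon).
\end{equation}
The packets now enter the core, where they take the value $\varphi_p(\frac12)=\int d\omega\,p(\omega)c_\omega$, with $c_\omega$ given by Eq.~\eqref{eq:packet}. We will find the distribution of $d\mu=|c_\omega|^2d\omega$, count the quanta associated with the core, and then bound the remainder.

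Choose $x=0$ at $r=\frac12$. The functions $\psi_\omega/\sqrt{2\pi}$ are orthonormal and complete, so for $\xi>0$,
\begin{equation}
\label{eq:g}
g(\xi)\equiv\int\frac{2\omega\,d\mu}{\omega^2+\xi^2}=\sup_\chi\frac{|\chi(0)|^2}{\int dx\,r^2\left(|\partial_x\chi|^2+\xi^2|\chi|^2\right)} .
\end{equation}
Applying the Cauchy-Schwarz inequality to $\chi(0)=-\int_0^\infty dx\,\partial_x\chi$, we find $g\le\int_{1/2}^\infty dr/(fr^2)\le C/\sqrt\epsilon$. Applying it to $\chi(0)=\int_0^\infty dx\,e^{-\xi x}(\xi\chi-\partial_x\chi)$, we find $g\le2\int_0^\infty dx\,e^{-2\xi x}r^{-2}$. Since $dr/dx\ge(1-r)^2$ for $r\le1$, we have $r\ge(x+1)/(x+2)$, and thus $r^{-2}\le1+3/(x+1)$ for $x\ge0$.

For a lower bound, note that $X=\int_{1/2}^1dr/f\ge1/(C\sqrt\epsilon)$. We take $\chi=1$ for $x<0$, $\chi=\sinh\xi(X-x)/\sinh\xi X$ for $0<x<X$, and $\chi=0$ beyond. This gives $1/g\le C\xi^2+\xi\coth\xi X\le C\xi^2+\xi+1/X$. Altogether,
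\begin{equation}
\label{eq:gbounds}
1-C\xi-\frac{C\sqrt\epsilon}{\xi}\le\xi g(\xi)\le1+C\sqrt\xi\quad(0<\xi\le1),\qquad g(0)\le\frac C{\sqrt\epsilon}.
\end{equation}
In particular, $\mu([\xi,2\xi])\le\frac54\xi g(\xi)\le C$. Using $g(0)$, $g(\frac14)$, and a dyadic sum, we obtain
\begin{equation}
\label{eq:moments}
\int_0^\infty\frac{d\mu}\omega\le\frac C{\sqrt\epsilon},\qquad
\int_{1/4}^\infty\frac{d\mu}\omega\le C,\qquad
\int_0^{1/4}d\mu\le\int_0^{1/4}\frac\delta\omega\,d\mu\le CL .
\end{equation}

Next, consider $Q(\omega)=\int_{\sqrt\epsilon}^1d\xi\,2\omega\ln(1/\xi)/(\omega^2+\xi^2)$. The same integral over $(0,\infty)$ equals $\pi\ln(1/\omega)$, and $0\le Q\le\pi L$. It follows that $Q=\pi\ln(1/\delta)+O(1+L\sqrt\epsilon/\omega)$ for $\omega\le\frac14$, while $Q\le2/\omega$ for all $\omega$. Integrating $Q$ against $d\mu$ and using Eqs.~\eqref{eq:gbounds} and \eqref{eq:moments}, we get
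\begin{equation}
\label{eq:logmoment}
\pi\int_0^{1/4}d\mu\,\ln\frac1\delta=\int_{\sqrt\epsilon}^1d\xi\,g(\xi)\ln\frac1\xi+O(L)=\frac{L^2}2+O(L).
\end{equation}

We now approximate a soft mode on the shell by a step of height $c_\omega$ and width $\delta(\omega)$. Let $\theta_\delta(r)$ equal $1$ for $r<1-\delta$, vanish for $r>1$, and be linear in between. Let $\zeta_\delta$ be the incoming wave which has this value on the shell and vanishes for $v>0$, so that $\zeta_\delta(-2r)=(r\theta_\delta)'/\sqrt2$. Its Fourier transform is $\sqrt2\int dr\,(r\theta_\delta)'e^{-2ikr}$. The squared modulus of this transform is $O(k^2)$ for $|k|<1$, $2+O(|k|^{-1}+|k|\delta)$ for $1<|k|<1/\delta$, and $O(k^{-2}\delta^{-2})$ beyond. Hence
\begin{equation}
\label{eq:step}
\||k|^{-1/2}\Pi_-\zeta_\delta\|^2=\frac1\pi\ln\frac1\delta+O(1),\qquad E(\zeta_\delta)\le C\,\frac{\epsilon+\delta^2}\delta\le C\delta .
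\end{equation}
Define
\begin{equation}
b_p^{\rm s}=\int_0^{1/4}d\omega\,p(\omega)\,c_\omega\,\zeta_{\delta(\omega)},\qquad \beta^{\rm s}p=|k|^{-1/2}\Pi_-b_p^{\rm s}.
\end{equation}
From Eqs.~\eqref{eq:moments}, \eqref{eq:logmoment}, and \eqref{eq:step},
\begin{equation}
\label{eq:soft}
\|\beta^{\rm s}\|_2^2=\int_0^{1/4}d\mu\,\||k|^{-1/2}\Pi_-\zeta_\delta\|^2=\frac{L^2}{2\pi^2}+O(L).
\end{equation}

It remains to bound $Z=\beta_0-\beta^{\rm s}$. By Eqs.~\eqref{eq:K} and \eqref{eq:sylvester}, it obeys
\begin{equation}
\label{eq:remainder}
\langle y,Z\Omega p\rangle+\langle\tilde y,B|k|^{1/2}Zp\rangle
=\langle\tilde y,K\Pi_+(b_p-b_p^{\rm s})\rangle-E(\tilde y,b_p^{\rm s})-\langle y,\beta^{\rm s}\Omega p\rangle .
\end{equation}
We will write the three terms in the form \eqref{eq:general}, with operators $Y_1$, $Y_2$, and $Y_3$.

For the first term, the value of $b_p-b_p^{\rm s}$ on the shell is
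\begin{equation}
\left[\varphi_p-\varphi_p(\tfrac12)\,\theta\right]+\theta\int_{1/4}^\infty d\omega\,p\,c_\omega+\int_0^{1/4}d\omega\,p\,c_\omega(\theta-\theta_\delta).
\end{equation}
We use Eq.~\eqref{eq:hardy} for the bracket. For the integrals we use the Cauchy-Schwarz inequality, Eq.~\eqref{eq:moments}, and $\|\theta-\theta_\delta\|^2\le\delta$. This gives $\|W^{-1}(b_p-b_p^{\rm s})\|\le C\sqrt L\,\|\Omega^{1/2}p\|$. Together with Eq.~\eqref{eq:c1}, it yields $\|Y_1\|_2^2\le CL\|\mathcal G\|_2^2\le CL$.

For the second term, Eq.~\eqref{eq:step} gives $|E(\tilde y,\zeta_\delta)|\le C\sqrt\delta\,\|B^{1/2}\tilde y\|$. Therefore $\|Y_2\|_2^2\le C\int_0^{1/4}d\mu\,\delta/\omega\le CL$.

For the third term, $k^{-1}\zeta_\delta$ equals $i\sqrt2\,r\theta_\delta(r)$ at $v=-2r$ and vanishes for $v>0$. Let $\varphi$ be the value of $\tilde y$ on the shell. An integration by parts and Eqs.~\eqref{eq:weak} and \eqref{eq:c1} give
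\begin{equation}
|\langle y,|k|^{-1/2}\Pi_-\zeta_\delta\rangle|=|\langle\tilde y,k^{-1}\zeta_\delta\rangle|
=2\left|\int_0^1dr\,r\bar\varphi\,(r\theta_\delta)'\right|\le\frac C{\sqrt\delta}\|B^{1/2}\tilde y\| .
\end{equation}
Therefore $\|Y_3\|_2^2\le C\int_0^{1/4}d\mu\,\omega/\delta\le CL$.

Now Eq.~\eqref{eq:lemma} implies $\|\beta_0-\beta^{\rm s}\|_2\le C\sqrt L$. Combining this with Eqs.~\eqref{eq:higher} and \eqref{eq:soft}, and using $L=\frac12|\ln(1-M/M^*)|+O(1)$, we finally obtain
\begin{equation}
\label{eq:critical}
N=\frac1{8\pi^2}\ln^2\Big(1-\frac M{M^*}\Big)+O\Big(\Big|\ln\Big(1-\frac M{M^*}\Big)\Big|^{3/2}\Big)\qquad(M\uparrow M^*).
\end{equation}
Note that $N$ is finite at $M=M^*$ itself. The divergence comes from the soft waves which pass through the core, and these no longer reach infinity once the horizon is present.

On the other hand, for $M>M^*$ the known late-time spectrum \cite{Hawking,FH,Bachelot} makes $N$ infinite. For completeness, we derive it in the present model. Consider data with $a=0$ for $v>0$ and $\varphi\in C_c^\infty(r_0,\infty)$, where $r_0\ge0$. Continuing Eq.~\eqref{eq:mellin} to $\operatorname{Im}\lambda=\frac12$ shows that the Fourier transforms of $r\varphi$ in $\ln r$ and of $a(-v)$ in $\ln v$ differ only by a phase. The norms of the two frequency parts are dilation invariant, and hence diagonal in this Fourier variable, so they do not depend on $j$. For $j=0$ we have $a(-2r)=-r\varphi(r)$, and the Rindler decomposition \cite{Unruh} about $v=-2r_0$ gives
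\begin{equation}
\label{eq:rindler}
\||k|^{-1/2}\Pi_\mp b\|^2=\frac1\pi\int_{-\infty}^\infty\frac{\lambda\,d\lambda}{e^{2\pi\lambda}-1}\left|\int ds\,e^{\mp i\lambda s}\,r\varphi\right|^2,\qquad s=\ln(r-r_0).
\end{equation}
This extends by continuity to $r\varphi$ in the Sobolev space $H^1(ds)$, which defines $\beta_j$ for the part of a packet near the horizon.

Now delay a packet by taking $p_t=e^{i\omega t}p$, and separate its data near $r=R_H$ with a fixed smooth cutoff. From the remaining data, subtract the flat positive-frequency solution with $a(v)=\int d\omega\,p_t\mathcal R_\omega e^{-i\omega v}/\sqrt{4\pi\omega}$. The difference has $a=0$ for $v>0$. By integration by parts in $\omega$, its $r\varphi$ and $r(r\varphi)'$ are $O(t^{-n})\min(r,1/r)$ for every $n$. By Eq.~\eqref{eq:rindler} with $r_0=0$, it does not contribute as $t\to\infty$.

For the part near the horizon we take $r_0=R_H$. Then $2x=s/\kappa+\mathrm{const}+O(e^s)$, where $\kappa=f'(R_H)/2$. After a translation of $s$, dominated convergence shows that $r\varphi$ tends in $H^1(ds)$ to $\int d\omega\,p\,\mathcal T_\omega e^{i\omega s/\kappa}/\sqrt{4\pi\omega}$. Thus Eq.~\eqref{eq:rindler} yields
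\begin{equation}
\label{eq:planck}
\lim_{t\to\infty}\|\beta_jp_t\|^2=\int_0^\infty d\omega\,\frac{|p(\omega)|^2|\mathcal T_\omega|^2}{e^{\omega/T_H}-1},\qquad
T_H=\frac\kappa{2\pi}=\frac{R_H^2-3\ell^2}{4\pi R_H^3}.
\end{equation}
The temperature read off at low frequency in Ref.~\cite{UK} thus governs every frequency and partial wave. Since $p_t$ tends weakly to zero while the limit \eqref{eq:planck} is positive, $\beta_j$ is not Hilbert-Schmidt. Therefore $N=\infty$ for $M>M^*$.

\section{conclusion}
\label{sec:conclusion}

We counted the quanta radiated by a null shell collapsing to the Hayward geometry, keeping all partial waves and backscattering. The total number turned out to be finite precisely for $M\le M^*$. The main step was the exact equation \eqref{eq:sylvester}, whose source is governed by one trace-class kernel for every angular momentum. It gave the bound \eqref{eq:higher} on the nonspherical waves. For $M<M^*$, the $S$ matrix is unitary on Fock space, and the number of quanta follows the critical law \eqref{eq:critical}. For $M=M^*$, the radiation has a finite, nonzero number of quanta and a finite entropy. This differs both from the vanishing occupation number of the incipient limit and from the infinite soft emission of two-dimensional models. For $M>M^*$, a unitary $S$ matrix reproduces the radiation up to any finite retarded time, while the Hawking flux makes the total number infinite.

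Finally, we comment on the scope of these results. We used a null shell, because its world sheet carries the initial data for both regions. A wall of finite tension is not covered, and the numerical bound in Eq.~\eqref{eq:higher} may depend on the trajectory. We bounded the number of quanta but not their total energy. We also neglected backreaction and the quantum gravitational effects which become important very close to extremality \cite{BKK}. Whether these effects cut off the divergence \eqref{eq:critical} remains an open question.

\begin{thebibliography}{99}

\bibitem{Bardeen} J.~M.~Bardeen, in \emph{Proceedings of GR5}, Tbilisi (1968) 174.

\bibitem{Hayward} S.~A.~Hayward, \emph{Formation and evaporation of nonsingular black holes}, Phys. Rev. Lett. \textbf{96} (2006) 031103.

\bibitem{VSK} T.~Vachaspati, D.~Stojkovic and L.~M.~Krauss, \emph{Observation of incipient black holes and the information loss problem}, Phys. Rev. D \textbf{76} (2007) 024005.

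\bibitem{KV} M.~Kolopanis and T.~Vachaspati, \emph{Quantum excitations in time-dependent backgrounds}, Phys. Rev. D \textbf{87} (2013) 085041.

\bibitem{SS} A.~Saini and D.~Stojkovic, \emph{Radiation from a collapsing object is manifestly unitary}, Phys. Rev. Lett. \textbf{114} (2015) 111301.

\bibitem{UK} H.~Um and W.~Kim, \emph{Formation of the Hayward black hole from a collapsing shell}, arXiv:1912.04490.

\bibitem{Shale} D.~Shale, \emph{Linear symmetries of free boson fields}, Trans. Amer. Math. Soc. \textbf{103} (1962) 149.

\bibitem{Wald} R.~M.~Wald, \emph{Existence of the S-matrix in quantum field theory in curved space-time}, Ann. Phys. \textbf{118} (1979) 490.

\bibitem{Dimock} J.~Dimock, \emph{Scalar quantum field in an external gravitational field}, J. Math. Phys. \textbf{20} (1979) 2549.

\bibitem{Molodyk} M.~Molodyk, \emph{Classical and quantum scattering of massive Klein--Gordon fields in asymptotically flat spacetimes}, arXiv:2610.17819.

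\bibitem{Hawking} S.~W.~Hawking, \emph{Particle creation by black holes}, Commun. Math. Phys. \textbf{43} (1975) 199.

\bibitem{FH} K.~Fredenhagen and R.~Haag, \emph{On the derivation of Hawking radiation associated with the formation of a black hole}, Commun. Math. Phys. \textbf{127} (1990) 273.

\bibitem{Bachelot} A.~Bachelot, \emph{The Hawking effect}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{70} (1999) 41.

\bibitem{Drouot} A.~Drouot, \emph{A quantitative version of Hawking radiation}, arXiv:1510.02398.

\bibitem{GMS} S.~E.~Gralla, M.~Mizuno and S.~Salamat, \emph{Universality of the Unruh state}, arXiv:2612.17146.

\bibitem{Anderson} P.~R.~Anderson, S.~Gholizadeh Siahmazgi, R.~D.~Clark and A.~Fabbri, \emph{Method to compute the stress-energy tensor for a quantized scalar field when a black hole forms from the collapse of a null shell}, Phys. Rev. D \textbf{102} (2020) 125035.

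\bibitem{OZ} A.~Ori and N.~Zilberman, \emph{Computation of the semiclassical outflux emerging from a collapsing spherical null shell}, arXiv:2503.00622.

\bibitem{GZAF} S.~Gholizadeh Siahmazgi, A.~Zengino\u{g}lu, P.~R.~Anderson and A.~Fabbri, \emph{Relaxation of quantum observables in a 4D black hole that forms from collapse of a null shell}, arXiv:2611.15746.

\bibitem{Gao} S.~Gao, \emph{Late-time particle creation from gravitational collapse to an extremal Reissner-Nordstr\"om black hole}, arXiv:gr-qc/0207029.

\bibitem{Alford} F.~Alford, \emph{A Mathematical Study of Hawking Radiation on Collapsing, Spherically Symmetric Spacetimes}, Ph.D. thesis, University of Cambridge.

\bibitem{LRS} S.~Liberati, T.~Rothman and S.~Sonego, \emph{Nonthermal nature of incipient extremal black holes}, Phys. Rev. D \textbf{62} (2000) 024005.

\bibitem{Good} M.~R.~R.~Good, \emph{Extremal Hawking radiation}, Phys. Rev. D \textbf{101} (2020) 104050.

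\bibitem{FZ} V.~P.~Frolov and A.~Zelnikov, \emph{Quantum radiation from an evaporating nonsingular black hole}, Phys. Rev. D \textbf{95} (2017) 124028.

\bibitem{HCM} T.~Harada, V.~Cardoso and D.~Miyata, \emph{Particle creation in gravitational collapse to a horizonless compact object}, Phys. Rev. D \textbf{99} (2019) 044039.

\bibitem{CDLV} R.~Carballo-Rubio, F.~Di Filippo, S.~Liberati and M.~Visser, \emph{Semiclassical regularity of compact trapped regions: From dynamical horizons to inner extremality}, arXiv:2607.03916.

\bibitem{BI} C.~Barrab\`es and W.~Israel, \emph{Thin shells in general relativity and cosmology: The lightlike limit}, Phys. Rev. D \textbf{43} (1991) 1129.

\bibitem{Olver} F.~W.~J.~Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974, Chaps.~5--7.

\bibitem{Simon} B.~Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., American Mathematical Society, 2005, Chap.~2.

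\bibitem{BD} R.~Bhatia and C.~Davis, \emph{More matrix forms of the arithmetic-geometric mean inequality}, SIAM J. Matrix Anal. Appl. \textbf{14} (1993) 132.

\bibitem{NNS} P.~T.~Nam, M.~Napi\'orkowski and J.~P.~Solovej, \emph{Diagonalization of bosonic quadratic Hamiltonians by Bogoliubov transformations}, J. Funct. Anal. \textbf{270} (2016) 4340.

\bibitem{HL} P.~D.~Hislop and R.~Longo, \emph{Modular structure of the local algebras associated with the free massless scalar field theory}, Commun. Math. Phys. \textbf{84} (1982) 71.

\bibitem{Hormander} L.~H\"ormander, \emph{A remark on the characteristic Cauchy problem}, J. Funct. Anal. \textbf{93} (1990) 270.

\bibitem{BR} O.~Bratteli and D.~W.~Robinson, \emph{Operator Algebras and Quantum Statistical Mechanics 2}, 2nd ed., Springer, 1997.

\bibitem{Unruh} W.~G.~Unruh, \emph{Notes on black-hole evaporation}, Phys. Rev. D \textbf{14} (1976) 870.

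\bibitem{BKK} S.~Bintanja, S.~Kim and P.~Kraus, \emph{Enhanced correlations in Hawking radiation from near-extremal collapse}, arXiv:2607.12989.

\end{thebibliography}

\end{document}
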